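# Petri net unfoldings by one recursion: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechenne and Paquet state two universal properties for the unfolding of unsafe Petri nets to event structures: a pseudo-adjunction for whole-grain nets, and a relative pseudo-adjunction for ordinary nets. We prove the first from the definitions, using three short lemmas and no earlier unfolding theorem. The second is false as stated, already for a net with one place, one transition and two tokens. We show that it holds for all nets once maps that agree on all finite processes are regarded as equivalent. We also determine exactly which nets satisfy the uncorrected statement.

## 1. Introduction

### Previous results

The unfolding of safe nets is due to Nielsen, Plotkin and Winskel [NPW]. Winskel [W1] proved it universal. He also showed that the functor $\mathcal E$ from occurrence nets to event structures has a left adjoint $N$.

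For unsafe nets, Hayman and Winskel [HW1] proved that the occurrence-net unfolding is universal up to symmetry, and described an obstacle to passing on to event structures [HW2]. Strictly universal unfoldings exist when tokens and arcs have names. Baldan, Bruni and Montanari [BBM] proved this for pre-nets, and Kock [K, Theorem 9.6] for whole-grain nets and étale maps.

Lechenne and Paquet [LP] state two main results. All terms are defined below.

**(WG)** [LP, Theorem 3.12 and Corollary 3.18]. For whole-grain nets and rational maps, the unfoldings to occurrence nets and to event structures are right pseudo-adjoints.

**(Sym)** [LP, Theorem 4.9]. The unfolding $[\![P]\!]$ of an ordinary net carries a symmetry for which $\mathbf{EvSym}(JE,[\![P]\!])\simeq\mathbf{Petri}(NE,P)$, naturally in the event structure $E$.

The only proof of (WG) that I know is the one in [LP]. It combines five results:

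- Kock's theorem, proved through colimits of processes;
- closure of occurrence nets under cabling;
- a discreteness theorem for 2-cells;
- an equivalence between whole-grain and ordinary occurrence nets;
- Winskel's adjunction.

### What is new

We prove (WG) in full without using any of these results.

**Theorem A.** Every whole-grain net $P$ has an occurrence net $UP$, with event structure $[\![P]\!]$, and an étale map $\varepsilon:UP\to P$ such that:

1. $\varepsilon\circ-:\mathbf{WG}(C,UP)\to\mathbf{WG}(C,P)$ is an equivalence for every occurrence net $C$.
2. $\mathbf{Ev}(E,[\![P]\!])\simeq\mathbf{WG}(NE,P)$, pseudonaturally in $E$ and $P$.

Thus $U$ is right pseudo-adjoint to the inclusion of occurrence nets, and $[\![-]\!]$ is right pseudo-adjoint to $N$.

The proof rests on a normal form: a rational map out of $NE$ only records which transition each event fires and which tokens it consumes. We call this a *wiring*. A wiring is a recursive definition of a map $E\to[\![P]\!]$.

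**Statement (Sym) is false**, so it cannot be proved as written. Section 5 gives a counterexample. To correct it, write $h\approx h'$ for net maps $h,h':P\to P'$ when $hp=h'p$ for every $p:NX\to P$ with $X$ a finite conflict-free event structure. This equivalence relation is preserved by composition on both sides. Taking it as the 2-cells gives a 2-category $\mathbf{Petri}_\approx$.

**Theorem B.** For every ordinary net $P$, with the unfolding, symmetry and comparison function $\Phi$ of [LP],
$$\Phi:\mathbf{EvSym}(JE,[\![P]\!])\longrightarrow\mathbf{Petri}_\approx(NE,P)$$
is a surjective equivalence. The unfolding extends to a pseudofunctor for which $\Phi$ is natural in $E$ and $P$. It is therefore a $J$-relative right pseudo-adjoint of $N:\mathbf{Ev}\to\mathbf{Petri}_\approx$.

Since $\Phi$ is surjective, no other equivalence relation on $\mathbf{Petri}(NE,P)$ makes it an equivalence.

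A *batch* is the set of tokens put in one place by one event, or by the initial marking.

**Theorem C.** For an ordinary net $P$, the following are equivalent.

1. (Sym) holds for $P$: $\Phi$ is an equivalence onto the set $\mathbf{Petri}(NE,P)$ for every $E$.
2. Some $A\in\mathbf{EvSym}$ satisfies $\mathbf{EvSym}(JE,A)\simeq\mathbf{Petri}(NE,P)$ naturally in $E$.
3. Every event of $[\![P]\!]$ consumes either all or none of each batch.

So no other choice of unfolding or symmetry rescues (Sym).

### Credit and conventions

Naming events by their histories, and defining the mediating map by induction, are classical ideas [W1, E, G]. The flows of Section 6 are the token flows used in [BMLJ]. Testing maps on finite posets is in the spirit of Staton and Winskel [SW]. To my knowledge, the proof through wirings, the counterexample, and Theorems B and C as stated are new.

The definitions in [LP] require finite markings, finite pre- and post-sets, and no isolated places. The functors in their statements do not preserve these requirements. For instance, $NE$ has an infinite marking when $E$ is infinite. A net with one token, whose only transition needs two, unfolds to an isolated place. We therefore drop these requirements. The nets of [LP] form full sub(bi)categories of ours, so all their cases are covered. The counterexample does not depend on this convention.

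## 2. Definitions

**Event structures.** An event structure is a poset $E$ with finite principal down-sets $[e]$ and a symmetric irreflexive conflict relation, such that $d\mathrel\# e\le e'$ implies $d\mathrel\# e'$. A *configuration* is a finite, down-closed, conflict-free subset. The maps of $\mathbf{Ev}$ are the functions sending each configuration injectively onto a configuration.

Write $X_\bot=X\sqcup\{\bot\}$. All functions fix $\bot$, and $\bot<e$ for every event $e$. A map $g:E'\to E$ has two properties.

- **(E1)** If $d<ge$ in $E_\bot$, then exactly one $d'<e$ in $E'_\bot$ has $gd'=d$.
- **(E2)** If $ge_1,ge_2$ are equal or in conflict, then so are $e_1,e_2$.

For (E1), apply $g$ to $[e]$. For (E2), apply it to $[e_1]\cup[e_2]$, which is a configuration unless $e_1\mathrel\# e_2$.

A *condition* of $E$ is a pair $(d,A)$, where $d\in E_\bot$ and $A$ is a possibly empty set of pairwise conflicting events, all strictly above $d$.

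**Whole-grain nets.** An *$S$-coloured set* is a set with a function to $S$. A whole-grain net has places $S$, transitions $T$, and $S$-coloured sets $I_t\neq\emptyset$ for $t\in T$ and $O_t$ for $t\in T_\bot$. These are the input and output arcs, and $O_\bot$ is the initial marking.

A *rational map* $P\to P'$ consists of a function $\eta:T\to T'$, a span $S\leftarrow R\to S'$, and bijections over $S'$
$$I'_{\eta t}\cong I_t\times_S R\quad(t\in T),\qquad O'_{\eta t}\cong O_t\times_S R\quad(t\in T_\bot).$$
This is [LP, Definition 2.9] written fibrewise. The cabling leg says that the middle net has places $R$ and the displayed fibre products as arcs and marking. The étale leg supplies the bijections. The map is *étale* when $R\to S$ is the identity.

Maps compose by pulling back the spans and composing the bijections. A 2-cell, between maps with the same $\eta$, is a map of spans commuting with the bijections. This defines the bicategory $\mathbf{WG}$.

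**Occurrence nets.** An occurrence net $C$ is a net with the following properties.

- All the colourings $I_t\to S$ and $O_t\to S$ are injective.
- Each place $b$ has exactly one *producer* ${}^\bullet b\in T_\bot$. We write $b^\bullet\subseteq T$ for its set of *consumers*.
- The transitions form an event structure $\mathcal EC$. Its strict order is generated by ${}^\bullet b<e$ for $e\in b^\bullet$, and its conflict is inherited from distinct consumers of one place.

Thus $({}^\bullet b,b^\bullet)$ is a condition of $\mathcal EC$.

Winskel's occurrence net $NE$ has transitions $E$ and one place for each condition $(d,A)$, with producer $d$ and consumers $A$. The conditions $(d,\{e\})$ and $(\bot,\{e,e'\})$ show that $\mathcal ENE=E$.

## 3. The recursion

Fix a whole-grain net $P$. An *argument* for $t\in T$ in a coloured set $K$ is a colour-preserving function $I_t\to K$.

This section also has an *unordered reading*, in which arguments differing by a colour-preserving permutation of $I_t$ are identified. We use only the image of an argument, its injectivity, and postcomposition, so the proofs are valid in both readings. The unordered one is needed from Section 6 on.

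A set $X$ with a labelling $\eta:X\to T$ has *tokens*
$$K(X)=\{(d,o): d\in X_\bot,\ o\in O_{\eta d}\}.$$
The token $k=(d,o)$ has the colour of $o$, and its producer is ${}^\bullet k=d$. A label-preserving function $f$ acts on tokens by $\bar f(d,o)=(fd,o)$.

**Definition.** A *wiring* $W=(\eta,w)$ of an event structure $E$ in $P$ is a labelling $\eta:E\to T$ together with, for each $e\in E$, an injective argument $w_e$ for $\eta e$ in $K(E)$. We require that $({}^\bullet k,k^\bullet)$ be a condition of $E$ for every token $k$, where $k^\bullet=\{e:k\in\operatorname{im}w_e\}$ is its set of consumers.

In words, tokens are produced before they are consumed, and distinct consumers of one token conflict.

**Lemma 1.** Given a map $g:E'\to E$ and a wiring $W=(\eta,w)$ of $E$, exactly one wiring $g^*W=(\eta g,w')$ satisfies $\bar g\circ w'_e=w_{ge}$ for all $e$. In it, the consumers of a token $k$ are the events $e>{}^\bullet k$ such that $ge$ consumes $\bar gk$.

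*Proof.* By (E1), each token consumed by $ge$ has exactly one preimage under $\bar g$ with producer strictly below $e$. This forces $w'_e$, which is injective and gives the stated consumers. If $e_1,e_2$ consume the same token, then $ge_1,ge_2$ are equal or in conflict. By (E2), so are $e_1,e_2$. ∎

Uniqueness gives $(gh)^*=h^*g^*$ and $\mathrm{id}^*=\mathrm{id}$.

**The unfolding.** Put $\mathcal T_0=\emptyset$. Let $\mathcal T_{n+1}$ consist of the pairs $u=(\lambda u,\omega_u)$, where $\lambda u\in T$ is the label and $\omega_u$ is an argument for $\lambda u$ in $K(\mathcal T_n)$. The increasing union $\mathcal T$ is the set of *terms*.

A term $u$ consumes the tokens in $\operatorname{im}\omega_u$. Their producers other than $\bot$ are its immediate subterms. These appear at an earlier stage than $u$, so the subterm relation is a partial order.

A *run* is a finite set $x$ of terms such that the $\omega_u$, for $u\in x$, are injections into $K(x)$ with pairwise disjoint images. Let $[\![P]\!]$ be the union of all runs, with the subterm order. Two of its elements conflict when no run contains both. Runs are finite and down-closed, so this is an event structure.

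A finite down-closed subset of $[\![P]\!]$ fails to be a run exactly when two distinct members consume the same token. Hence the configurations are the runs, conflict is inherited from distinct consumers of one token, and $\Omega=(\lambda,\omega)$ is a wiring of $[\![P]\!]$.

**Lemma 2.** For each wiring $(\eta,w)$ of $E$, the equations
$$f(e)=(\eta e,\ \bar f\circ w_e)\qquad(e\in E)\tag{1}$$
have exactly one solution $f:E\to\mathcal T$, and it is a map of event structures $E\to[\![P]\!]$. Hence $f\mapsto f^*\Omega$ is a bijection from $\mathbf{Ev}(E,[\![P]\!])$ to the wirings of $E$.

*Proof.* The right side of (1) uses only the finitely many values $f(d)$ with $d<e$. So (1) defines $f$ by recursion.

We claim that $fe=fe'$ implies $e=e'$ or $e\mathrel\# e'$. Use induction on $|[e]|$. Since $\bar fw_e=\bar fw_{e'}$ and $I_{\eta e}\ne\emptyset$, the events $e,e'$ consume tokens $(d,o),(d',o)$ with $fd=fd'$. If $d=d'$, they consume the same token, and the claim follows. Otherwise neither of $d,d'$ is $\bot$, and $d\mathrel\# d'$ by induction. Then $e\mathrel\# e'$.

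Now let $x$ be a configuration. By the claim, $f$ is injective on $x$, so $\bar f:K(x)\to K(fx)$ is a bijection. The $w_e$, for $e\in x$, are injections into $K(x)$ with disjoint images. Hence the $\bar fw_e$ are injections into $K(fx)$ with disjoint images. So $fx$ is a run, and $f$ is a map into $[\![P]\!]$.

Finally, by Lemma 1, a map $f$ satisfies (1) exactly when $f^*\Omega=(\eta,w)$. ∎

## 4. Proof of Theorem A

**Lemma 3.** Let $C$ be an occurrence net with places $B$, and let $E=\mathcal EC$. The category $\mathbf{WG}(C,P)$ is equivalent to the set of triples $(\eta,w,c)$, where $(\eta,w)$ is a wiring of $E$ in $P$ and $c:K(E)\to B$ satisfies ${}^\bullet c(k)={}^\bullet k$ and $c(k)^\bullet=k^\bullet$.

*Proof.* A rational map $C\to P$ consists of $\eta:E\to T$, an $S$-coloured set $R$, a function $c:R\to B$, and colour-preserving bijections
$$O_{\eta d}\cong\{r\in R:{}^\bullet c(r)=d\},\qquad I_{\eta e}\cong\{r\in R:e\in c(r)^\bullet\}.$$
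Every place has exactly one producer, so the first family combines into a bijection $K(E)\cong R$. A 2-cell must commute with these bijections, so it is unique and invertible. Each rational map is therefore isomorphic to exactly one *normal* map, meaning one for which $K(E)\cong R$ is the identity.

For a normal map, the first family says that ${}^\bullet c(k)={}^\bullet k$. The second consists of injective arguments $w_e$ with $c(k)^\bullet=k^\bullet$. These two equations make $({}^\bullet k,k^\bullet)$ a condition, so $(\eta,w)$ is a wiring. Conversely, every triple supplies the data of a normal map. ∎

**Part 1.** Let $UP$ have transitions $[\![P]\!]$ and places $K([\![P]\!])$. Its arcs are $I_u=I_{\lambda u}$, coloured by $\omega_u$, and $O_u=O_{\lambda u}$, coloured by $o\mapsto(u,o)$. By Section 3, it is an occurrence net with $\mathcal EUP=[\![P]\!]$. Let $\varepsilon$ send each event to its label, each token to its colour, and each arc to itself.

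Composition with $\varepsilon$ sends a normal map $(f,w,c):C\to UP$ to $(\lambda f,w,c)$. So a normal preimage of $(\eta,w,c)$ is a function $f:E\to[\![P]\!]$ such that $\lambda f=\eta$ and each $w_e$ preserves the colours of $UP$. A token $k$ has $UP$-colour $\bar fk$, so the latter requirement is $\bar fw_e=\omega_{fe}$. These are the equations (1), and Lemma 2 gives exactly one such $f$.

**Part 2.** For $C=NE$, the function $c$ is forced: $c(k)=({}^\bullet k,k^\bullet)$. Lemmas 3 and 2 give
$$\mathbf{WG}(NE,P)\ \simeq\ \{\text{wirings of }E\text{ in }P\}\ \cong\ \mathbf{Ev}(E,[\![P]\!]).$$

It remains to check naturality. Let $\Delta_E$ be the wiring of the identity of $NE$; its tokens are the conditions of $E$. For $g:E'\to E$, let $Ng:NE'\to NE$ be the normal map with wiring $g^*\Delta_E$. The apex of its span is $\{(d',b):gd'={}^\bullet b\}$. By Lemma 1, the span is the usual relation
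$$(d',A')\mathrel{Ng}(d,A)\iff gd'=d\ \text{ and }\ A'=\{e>d':ge\in A\}.\tag{2}$$

Let $r:NE\to P$ be normal, with wiring $W=(\eta,w)$. The apex of $r\circ Ng$ is
$$\{(d',k):k\in K(E),\ gd'={}^\bullet k\}\cong K(E'),$$
and it projects to the apex of $r$ by $\bar g$. By the definition of composition, the arc bijections of $r\circ Ng$ project to those of $r$. So, under this identification, the composite is normal and satisfies $\bar gw'_e=w_{ge}$. Its wiring is therefore $g^*W$.

This proves $Ng\circ Nh\cong N(gh)$ and naturality in $E$. It also shows that the equivalence is $f\mapsto\delta_P\circ Nf$, where $\delta_P:N[\![P]\!]\to P$ has wiring $\Omega$.

The universal arrows $\varepsilon$ and $\delta$ give the right pseudo-adjoints in the usual way. For $h:P\to P'$, choose $Uh$ and $[\![h]\!]$ with
$$\varepsilon_{P'}\circ Uh\cong h\circ\varepsilon_P,\qquad \delta_{P'}\circ N[\![h]\!]\cong h\circ\delta_P.$$
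These choices are unique up to isomorphism, which gives pseudofunctoriality and naturality in $P$. Every coherence condition equates parallel 2-cells between maps out of an occurrence net, so it holds by Lemma 3. ∎

## 5. Ordinary nets: the counterexample

An *ordinary net* has multiplicities $\mathrm{Pre}(s,t)\in\mathbb N$ for $t\in T$ and $\mathrm{Post}(s,t)\in\mathbb N$ for $t\in T_\bot$. The marking is $\mathrm{Post}(-,\bot)$, and every transition has an input. A map in $\mathbf{Petri}$ is a function $\eta:T\to T'$ with a matrix $\beta$ such that
$$\sum_s\beta(s,s')\,\mathrm{Pre}(s,t)=\mathrm{Pre}'(s',\eta t),\qquad \sum_s\beta(s,s')\,\mathrm{Post}(s,t)=\mathrm{Post}'(s',\eta t).$$
Maps compose by matrix multiplication over $\mathbb N\cup\{\infty\}$. The equations force finite entries except at unmarked isolated places. We regard $NE$ as an ordinary net, and $Ng$ as the $0/1$ matrix (2).

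A *symmetry* on an event structure [W2] is a family $\mathbb S$ of bijections between configurations. It contains the identities and is closed under inverses, composition and restriction to subconfigurations. Also, each member with domain $x$ extends to a member with any given configuration $x'\supseteq x$ as domain.

The maps of $\mathbf{EvSym}$ are the maps of event structures that carry members of one family to members of the other. Its 2-cells are given by the relation $f\sim g$, which holds when the bijection $fe\mapsto ge$ $(e\in x)$ is in the target family for every configuration $x$. The functor $J$ equips an event structure with the identity bijections only.

**Counterexample to (Sym).** Let $P$ have one place holding two tokens, and one transition that consumes one token and produces none. Its unfolding consists of two concurrent events, which are symmetric [LP, Example 4.7]. Let $E$ consist of three pairwise conflicting events.

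Configurations of $E$ have at most one element. So all eight maps $JE\to[\![P]\!]$ are symmetric, and $\mathbf{EvSym}(JE,[\![P]\!])$ has **one** isomorphism class.

A net map $NE\to P$ gives weight $0$ to each place $(e,\emptyset)$. It gives weights $\beta_A$ to the places $(\bot,A)$, for $A\subseteq E$, subject to
$$\sum_A\beta_A=2,\qquad\sum_{A\ni e}\beta_A=1\quad(e\in E).$$
A solution is an unordered pair of complementary subsets of $E$. So $\mathbf{Petri}(NE,P)$ has **four** elements. If the isolated place $(\bot,\emptyset)$ is deleted from $NE$, it has three. In neither case is there an equivalence. ∎

The failing step in [LP] is the last assertion of Proposition 4.6, that symmetric maps induce equal net maps. Its proof is omitted there. A net map records whether two conflicting events use the same token, whereas $\sim$ examines only one configuration at a time.

## 6. Proof of Theorem B

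Fix an ordinary net $P$. Number its arcs and initial tokens, so that $I_t$ and $O_t$ have $\mathrm{Pre}(s,t)$ and $\mathrm{Post}(s,t)$ elements of colour $s$. Apply Section 3 in the **unordered reading**. An injective argument for $t$ is now just a set of tokens with $\mathrm{Pre}(s,t)$ members of each colour $s$. The *batch* $(d,s)$ is the finite set of tokens with producer $d$ and colour $s$.

For a wiring $W=(\eta,w)$ of $E$, put $q(W)=(\eta,\beta)$, where $\beta((d,A),s)$ counts the tokens $k$ in batch $(d,s)$ with $k^\bullet=A$.

**Lemma 4.**

- (a) $q$ maps the wirings of $E$ onto $\mathbf{Petri}(NE,P)$.
- (b) $q(g^*W)=q(W)\circ Ng$.
- (c) Every net map $NE'\to NE$ is $Ng$ for a map of event structures $g$.

*Proof.* (a) The equations for a net map $NE\to P$ are
$$\sum_A\beta((d,A),s)=\mathrm{Post}(s,\eta d),\qquad\sum_{(d,A):\,e\in A}\beta((d,A),s)=\mathrm{Pre}(s,\eta e).$$
They hold for $q(W)$. Conversely, given a solution, the first equation lets us distribute each batch $(d,s)$ among the conditions $(d,A)$, giving $\beta((d,A),s)$ tokens to each. Let $w_e$ be the set of tokens given to conditions with $e\in A$. The second equation makes $w_e$ an argument. This is a wiring with the required count.

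(b) The function $\bar g$ maps batch $(d',s)$ bijectively to batch $(gd',s)$. By Lemma 1, if $\bar gk$ has consumers $A$, then $k$ has consumers $\{e>d':ge\in A\}$. Counting gives the product with the matrix (2).

(c) By (a), the map is $q(g,w)$ for a wiring of $E'$ in $NE$. If $d<ge$, then $e$ consumes a token of colour $(d,\{ge\})$, whose producer $d'<e$ has $gd'=d$. If $ge_1,ge_2$ are equal or in conflict, then $e_1,e_2$ both consume the unique token of colour $(\bot,\{ge_1,ge_2\})$, so they are equal or in conflict. Thus $g$ sends configurations injectively onto configurations.

Colour preservation of the $w_e$ is the equation characterising $g^*\Delta_E$ in Lemma 1. So the map is $q(g^*\Delta_E)=Ng$. ∎

Define $\Phi(f)=q(f^*\Omega)$ for $f:E\to[\![P]\!]$. By Lemmas 2 and 4,
$$\Phi\text{ is onto }\mathbf{Petri}(NE,P),\qquad\Phi(fg)=\Phi(f)\circ Ng.\tag{3}$$

The *flows* of a net map $p=(\eta,\beta):NE\to P$ are the numbers
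$$n_p(d,e,s)=\sum_{A\ni e}\beta((d,A),s).$$
For $p=q(W)$, this counts the tokens that $e$ consumes from batch $(d,s)$. Write $n$ for the flows of $q(\Omega)$. Let $\mathbb S$ consist of the label-preserving bijections $\theta:x\to y$ between runs such that
$$n(\theta d,\theta u,s)=n(d,u,s)\qquad(d\in x_\bot,\ u\in x,\ s\in S).$$

**Lemma 5.** The family $\mathbb S$ is a symmetry on $[\![P]\!]$. For $f,g:JE\to[\![P]\!]$:

- (a) $f\sim g$ if and only if $\Phi f$ and $\Phi g$ have the same labels and flows.
- (b) If $E$ is conflict-free, then $f\sim g$ if and only if $\Phi f=\Phi g$.

*Proof.* The family contains identities and is closed under inverses and composition. Positive flows generate the order, so its members are order isomorphisms and restrict to subconfigurations.

For extension, it suffices to add one event $u=(t,a)$ to the domain $x$ of $\theta:x\to y$. For $d\in x_\bot$, the run $x$ leaves
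$$\mathrm{Post}(s,\lambda d)-\sum_{v\in x}n(d,v,s)$$
tokens of batch $(d,s)$ unconsumed. The run $y$ leaves the same number in batch $(\theta d,s)$. Choose a bijection $\sigma$ between the unconsumed tokens, batch by batch, and put $u'=(t,\sigma a)$. Then $u'\notin y$, the set $y\cup\{u'\}$ is a run, and $u\mapsto u'$ extends $\theta$ within $\mathbb S$.

(a) Let $f^*\Omega=(\lambda f,w)$. On each configuration $x$, the bijection $\bar f:K(x)\to K(fx)$ carries $w_e$ to $\omega_{fe}$. Hence $n_{\Phi f}(d,e,s)=n(fd,fe,s)$ for $d\in x_\bot$ and $e\in x$. This accounts for all nonzero flows, since those have $d<e$. The same holds for $g$, so (a) follows from the definition of $\mathbb S$.

(b) The only conditions are $(d,\{e\})$ and $(d,\emptyset)$. The weights of the former are the flows. The weight of the latter at $s$ is $\mathrm{Post}(s,\eta d)$ minus the flows out of batch $(d,s)$. So labels and flows determine the net map, and (a) applies. ∎

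**These are the objects of [LP].** Let $A$ be a finite set of tokens of $[\![P]\!]$ with the colours required by $t$. Then $(t,A)$ lies in a run exactly when no two tokens of $A$ are causally related or in conflict. This is the recursion in [LP, Proposition 4.1].

Their comparison function is natural in $E$ and sends the identity to $q(\Omega)$, so it is $\Phi$. Finally, write $j_x$ for the inclusion of a configuration. By Lemma 5(b), a bijection $\theta:x\to y$ is in $\mathbb S$ exactly when it is a map with $\Phi(j_y\theta)=\Phi(j_x)$. This is their definition of the symmetry.

*Proof of Theorem B.* Let $j:X\to E$ range over all maps from finite conflict-free event structures. These include the inclusions of configurations, so
$$f\sim g\iff\forall j\ \ fj\sim gj\iff\forall j\ \ \Phi f\circ Nj=\Phi g\circ Nj\iff\Phi f\approx\Phi g.$$
The second step uses Lemma 5(b) and (3). The third uses Lemma 4(c). With (3), this makes $\Phi$ a surjective equivalence, natural in $E$.

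For functoriality we use an observation from the density proof in [LP, §4.3].

**(S)** Let $A,A'\in\mathbf{EvSym}$, and let $a$ be a map of their underlying event structures. If $f\sim g$ implies $af\sim ag$ for all $f,g:JE\to A$, then $a$ preserves symmetry.

Indeed, for a member $\theta:x\to y$ of the symmetry of $A$, take $f=j_x$ and $g=j_y\theta$.

Given $h:P\to P'$, choose a map $[\![h]\!]$ of underlying event structures with $\Phi([\![h]\!])=h\circ\Phi(\mathrm{id})$. By (3),
$$\Phi([\![h]\!]\circ f)=h\circ\Phi(f)\qquad\text{for all }f,$$
which is naturality in $P$. Since $\approx$ is preserved by composition, $f\sim g$ implies $[\![h]\!]f\sim[\![h]\!]g$. So $[\![h]\!]$ preserves symmetry by (S).

Comparing images under $\Phi$ gives $[\![h']\!][\![h]\!]\sim[\![h'h]\!]$ and $[\![\mathrm{id}]\!]\sim\mathrm{id}$. It also shows that $h\approx h'$ implies $[\![h]\!]\sim[\![h']\!]$. Parallel 2-cells are equal, so coherence is automatic. ∎

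## 7. Proof of Theorem C

By Theorem B, statement 1 says that $f\sim g$ implies $\Phi f=\Phi g$. Equivalently, $\approx$ is equality on every $\mathbf{Petri}(NE,P)$.

**1 ⇒ 2.** Take $A=[\![P]\!]$.

**2 ⇒ 1.** Let $\Psi$ be the given equivalence. It is surjective, because its target is a set. If $\Psi a\approx\Psi a'$, naturality gives $\Psi(aj_x)=\Psi(a'j_x)$ for every configuration $x$. Hence $aj_x\sim a'j_x$ for every $x$. So $a\sim a'$, and $\Psi a=\Psi a'$.

**3 ⇒ 1.** By Lemma 1, each event of the wiring $f^*\Omega$ also consumes all or none of each batch. So every token in batch $(d,s)$ has the consumer set $\{e:n_{\Phi f}(d,e,s)>0\}$. Thus labels and flows determine $\Phi f$, and Lemma 5(a) applies.

**1 ⇒ 3.** Suppose that statement 3 fails, and choose a minimal event $u$ violating it. Then $u$ consumes a token $k$, but not a token $k'$, of some batch $(d,s)$. Put $x=[u]\setminus\{u\}$.

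No event of $x$ consumes $k'$. Otherwise, by minimality, it would also consume $k$, which is impossible in the run $[u]$. Replacing $k$ by $k'$ in $\omega_u$ therefore gives an event $u'$ with the same label, strict predecessors and incoming flows as $u$.

Form $E$ by adding two conflicting events $e,e'$ above all of $x$. Let $f,g:E\to[\![P]\!]$ be the identity on $x$, with
$$fe=fe'=ge=u,\qquad ge'=u'.$$
Then $f\sim g$. But the entry at $((d,\{e,e'\}),s)$ is $n(d,u,s)$ in $\Phi f$ and $n(d,u,s)-1$ in $\Phi g$. So statement 1 fails. ∎

## 8. Uniqueness and comparison

Two consequences drawn in [LP] remain valid after the correction.

**Uniqueness.** Suppose that $A$ has the universal property of Theorem B. Then the $\sim$-classes of maps $JE\to A$ and $JE\to[\![P]\!]$ are in natural bijection. Evaluating at the two identity functions gives maps $a,b$ of underlying event structures. By naturality, the bijection and its inverse are composition with $a$ and $b$. Both maps preserve symmetry by (S), and $ab\sim\mathrm{id}$ and $ba\sim\mathrm{id}$. So $A\simeq[\![P]\!]$.

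**Comparison.** Let $Q$ send whole-grain nets with finite multiplicities, and their rational maps, to ordinary ones by counting. It preserves composition, identifies isomorphic maps, and satisfies $QN=N$. Choose $\alpha_P:J[\![P]\!]\to[\![QP]\!]$ with $\Phi(\alpha_P)=Q\delta_P$. By (3),
$$\Phi(\alpha_P\circ f)=Q(\delta_P\circ Nf),$$
so $Q$ and $\alpha$ intertwine the equivalences of Theorems A and B. For $h:P\to P'$, both $\alpha_{P'}[\![h]\!]$ and $[\![Qh]\!]\alpha_P$ have image $Q(h\circ\delta_P)$ under $\Phi$, so they are symmetric. Thus $\alpha$ is pseudonatural. This gives the morphism of relative pseudo-adjunctions of [LP, §5], with $\mathbf{Petri}_\approx$ in place of $\mathbf{Petri}$.

## References

[BBM] P. Baldan, R. Bruni, U. Montanari. Pre-nets, read arcs and unfolding: a functorial presentation. *WADT 2002*, LNCS 2755.

[BMLJ] R. Bergenthum, S. Mauser, R. Lorenz, G. Juhás. Unfolding semantics of Petri nets based on token flows. *Fundamenta Informaticae* 94 (2009), 331–360.

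[E] J. Engelfriet. Branching processes of Petri nets. *Acta Informatica* 28 (1991), 575–591.

[G] R. J. van Glabbeek. The individual and collective token interpretations of Petri nets. *CONCUR 2005*, LNCS 3653, 323–337.

[HW1] J. Hayman, G. Winskel. The unfolding of general Petri nets. *FSTTCS 2008*, LIPIcs 2, 223–234.

[HW2] J. Hayman, G. Winskel. Symmetry in Petri nets. In *Perspectives in Concurrency Theory*, Universities Press, 2009.

[K] J. Kock. Whole-grain Petri nets and processes. *Journal of the ACM* 70(1) (2022). arXiv:2005.05108.

[LP] S. Lechenne, H. Paquet. Universal properties of Petri net unfoldings. *FSCD 2026*, LIPIcs 378, article 23. Statements and numbering here refer to arXiv:2609.17324.

[NPW] M. Nielsen, G. Plotkin, G. Winskel. Petri nets, event structures and domains, Part I. *Theoretical Computer Science* 13 (1981), 85–108.

[SW] S. Staton, G. Winskel. On the expressivity of symmetry in event structures. *LICS 2010*, 392–401.

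[W1] G. Winskel. Event structures. In *Advances in Petri Nets 1986, Part II*, LNCS 255 (1987), 325–392.

[W2] G. Winskel. Event structures with symmetry. *Electronic Notes in Theoretical Computer Science* 172 (2007), 611–652.
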